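\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1.3in, bottom=1.3in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{definition}[theorem]{\textbf{Definition}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}

\def\D{{\rm d}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\wW{\widehat{W}}

\title{Vanishing of Symplectic Homology from a Single Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou proved that if one topologically simple Liouville filling of an asymptotically dynamically convex contact manifold has vanishing symplectic homology, then all of them do. We give a direct proof, which compares two fillings through one Floer complex of one Hamiltonian. It uses neither contact surgery nor the invariance of positive symplectic homology, and it works over $\Z$ throughout. It also shows that the slope at which the unit dies does not depend on the filling.
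\end{abstract}
\maketitle

\section{Introduction}
A basic problem in contact topology is to decide how much a contact manifold knows about its Liouville fillings. For the standard sphere, the Eliashberg--Floer--McDuff theorem \cite{McD} determines the diffeomorphism type of a filling, and Seidel and Smith \cite{Sei} showed that its symplectic homology is zero. Lazarev \cite{Laz} introduced the much larger class of asymptotically dynamically convex contact manifolds (Definition \ref{ADC}), and Zhou extended the vanishing result to their topologically simple fillings (Definition \ref{simple}). The purpose of this note is to give a simpler proof of Zhou's theorem. It is carried out in \S\ref{s3}.

\begin{theorem}[{\cite[Theorem 1.1]{Z1}}]\label{main}
Let $W$ and $W'$ be topologically simple Liouville fillings of an asymptotically dynamically convex contact manifold $(Y,\xi)$ of dimension $2n-1\ge 5$. If $SH_*(W;\Z)=0$, then $SH_*(W';\Z)=0$.
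\end{theorem}

We know of two earlier proofs. The one in \cite{Z1} is a dimension count for $W'\natural W'$ over every field, followed by a passage to $\Z$. It rests on three substantial theorems: positive symplectic homology is independent of the filling \cite[Proposition 3.8]{Laz}, asymptotic dynamical convexity survives connected sums \cite[Theorem 3.15]{Laz}, and attaching a $1$-handle preserves symplectic homology \cite{Cie}. The second proof \cite[Theorem A, Corollary B]{Z2} describes the map from positive symplectic cohomology to $H^{*+1}(Y)$ by Morse--Bott cascades, and shows that this map is independent of the filling. Both proofs therefore identify two direct limits. This requires stretching the neck at every action level, and then showing that the resulting identifications are compatible. When a single contact form satisfies the index condition at all periods, one can also combine \cite[Theorem 1.14]{CFO} with the relation between Rabinowitz Floer homology and symplectic homology in \cite{Rit}.

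Our proof stretches the neck along one hypersurface for one Hamiltonian, and this step is already contained in both earlier proofs. Two observations make everything else unnecessary.
\begin{enumerate}
\item If $SH_*(W)=0$, the unit is already a boundary for a Hamiltonian $H$ of finite slope. We put the minimum $p$ of $H$ at the bottom of a shallow well in the collar. The unit is then an ordinary generator of positive action, lying in the part that all fillings share. Vanishing becomes a single equation $\partial c=p$.
\item The contact form satisfying the index condition can be chosen \emph{after} $H$. The forms in Lazarev's definition decrease, so their hypersurfaces all lie in the region where $H=0$. Stretching along one of them changes only the almost complex structure. Afterwards the equation $\partial c=p$ no longer involves the filling.
\end{enumerate}
In particular, we never compare continuation maps, transfer maps or direct limits of different fillings.

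The index argument that keeps Floer cylinders out of a filling is not ours. It comes from Bourgeois--Oancea \cite{BO}, Cieliebak--Frauenfelder--Oancea \cite{CFO}, Cieliebak--Oancea \cite[\S 9.5]{CO} and Lazarev \cite[\S 3]{Laz}, and we give it in full. The idea of detecting the unit near the boundary is Zhou's \cite{Z2}. Measuring the unit at finite action against a small ball goes back to the capacities of \cite{FHW,Vit}. What this note adds is the reduction to a single complex.

\section{Preliminaries on Fillings and Floer Homology}
Everything in this section is standard.

\subsection{Liouville fillings}
Contact manifolds are closed and co-oriented, and fillings are connected. A contact form is \emph{regular} if its Reeb orbits are non-degenerate. We write $\mu$ for the Conley--Zehnder index. We assume $c_1(\xi)=0$, so a non-degenerate contractible Reeb orbit $\gamma$ has a well-defined degree $|\gamma|=\mu(\gamma)+n-3$.

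\begin{definition}\label{simple}
A Liouville filling $W$ of $Y$ is topologically simple if $c_1(W)=0$ and the map $\pi_1(Y)\to\pi_1(W)$ is injective.
\end{definition}

\begin{definition}[{\cite[Definition 3.6]{Laz}}]\label{ADC}
$(Y,\xi)$ is asymptotically dynamically convex if there are regular contact forms $\alpha_1\ge\alpha_2\ge\cdots$ and numbers $D_k\nearrow\infty$ such that $|\gamma|>0$ for all contractible Reeb orbits $\gamma$ of $\alpha_k$ of period less than $D_k$.
\end{definition}

Let $(SY,\lambda)$ be the symplectization of $Y$. A contact form $\alpha$ determines a radial coordinate $r_\alpha:SY\to(0,\infty)$ by $\lambda=r_\alpha\alpha$. Note that $\alpha\le\beta$ means $r_\alpha\ge r_\beta$. For every filling $W$, the Liouville flow embeds all of $(SY,\lambda)$ in the completion $(\wW,\lambda)$, with compact complement. We extend $r_\alpha$ by zero to this complement. If $W$ is topologically simple, then a loop in $SY$ is contractible in $\wW$ exactly when it is contractible in $SY$, and Conley--Zehnder indices computed in the two spaces agree.

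An almost complex structure is \emph{$\alpha$-cylindrical} on a region if it is time-independent there, is invariant under the Liouville flow, preserves $\xi$, and sends the Liouville field to the Reeb field of $\alpha$.

\subsection{Symplectic homology}
Coefficients are in $\Z$. Fix a regular contact form $\beta$ and put $r=r_\beta$. A Hamiltonian $H:S^1\times\wW\to\R$ has \emph{slope $a$} if $H=ar+\mathrm{const}$ on $\{r\ge3\}$, where $a>0$ is not a period of $\beta$. Almost complex structures are $S^1$-dependent, compatible with $\D\lambda$, and $\beta$-cylindrical on $\{r\ge3\}$. Our conventions are
\[
\D\lambda(\cdot,X_H)=\D H,\qquad \cA(x)=\int_{S^1}x^*\lambda-\int_{S^1}H(t,x(t))\,\D t .
\]
A \emph{Floer cylinder from $x$ to $y$} is a solution $u:\R\times S^1\to\wW$ of
\begin{equation}\label{floer}
\partial_su+J(\partial_tu-X_H)=0
\end{equation}
that tends to the $1$-periodic orbits $x$ and $y$ as $s\to+\infty$ and $s\to-\infty$ respectively. It stays in $\{r\le3\}$ by the maximum principle, and $\cA(u(s,\cdot))$ is non-decreasing in $s$. The Floer complex is generated by contractible orbits and graded by $\mu$.

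\begin{proposition}[\cite{Vit,Sei,Rit,Abo}]\label{facts}
Let $W$ be a Liouville filling with $c_1(W)=0$.
\begin{enumerate}
\item The Floer homology of a non-degenerate Hamiltonian of slope $a$ depends only on $a$. We call it $HF_*(W,a)$. For any choice of $\beta$, we have $SH_*(W)=\varinjlim_a HF_*(W,a)$.
\item There are maps $H^{n-*}(W)\to HF_*(W,a)$, compatible with increasing $a$, which can be computed as follows. Suppose that on $\{r\le2\}$ the Hamiltonian is a $C^2$-small Morse function, increasing in $r$ near the boundary, and that all orbits outside this set have larger action than those inside. Then the critical points span a subcomplex with homology $H^{n-*}(W)$, and the map is induced by its inclusion. A critical point of index $i$ has degree $n-i$.
\item Let $1_a\in HF_n(W,a)$ be the image of $1\in H^0(W)$. Then $SH_*(W)$ is a ring whose unit is the limit of the classes $1_a$.
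\end{enumerate}
In particular, $SH_*(W)=0$ if and only if $1_a=0$ for some $a$.
\end{proposition}

\subsection{Neck-stretching}\label{neck}
Let $H$ be a Hamiltonian of slope $a$ on $SY$ that vanishes on $\{r\le1\}$. It extends by zero to the completion of every filling. Assume that its orbits of positive action are non-degenerate and finite in number. They lie in $U=\{1<r<3\}$. Let $\cP$ be the set of those that are contractible in $SY$.

Let $\alpha\le\beta$ be a regular contact form, and put $\rho=r_\alpha$. Then $\{\rho\le1\}\subset\{r\le1\}$, so $H=0$ on $\{\rho\le1\}$. Take an almost complex structure $J$ on $SY$ that is $\alpha$-cylindrical on $\{\rho\le1\}$. Given a filling $W$, put $V_\nu=\{\rho\le1/\nu\}\subset\wW$ for $\nu=1,2,\ldots$. Fix a time-independent compatible structure on $V_1$ that agrees with $J$ near $\partial V_1$. Define $J_\nu$ on $V_\nu$ by transporting this structure with the Liouville flow, and set
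\begin{equation}\label{agree}
J_\nu=J\quad\text{on }\{\rho\ge1/\nu\}.
\end{equation}

A \emph{punctured cylinder} from $x\in\cP$ to $y\in\cP$ is a solution $v:(\R\times S^1)\setminus\Gamma\to SY$ of \eqref{floer} with ends $x$ and $y$. Here $\Gamma$ is finite, possibly empty. At each $z\in\Gamma$ we require that $\rho\circ v\to0$ and that $v$ is asymptotic to a contractible Reeb orbit $\gamma_z$ of $\alpha$.

\begin{proposition}[\cite{FHS}, \cite{BO}, {\cite[\S 9.5]{CO}}]\label{generic}
For a residual set of choices of $J|_U$, the following hold.
\begin{enumerate}
\item For all $\nu$, the Floer cylinders of $(H,J_\nu)$ in $\wW$ with both ends in $\cP$ are regular.
\item The punctured cylinders from $x$ to $y$ with given Reeb orbits form a manifold of dimension $\mu(x)-\mu(y)-\sum_{z\in\Gamma}|\gamma_z|$.
\end{enumerate}
\end{proposition}

Varying $J$ on $U$ suffices because all these curves have their ends in $U$. In (2) the punctures are free to move. A fixed puncture contributes $-(\mu(\gamma_z)+n-1)$ to the index, and its position contributes $2$. Translation in $s$ acts freely on the cylinders that depend on $s$. Hence each of these satisfies
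\begin{equation}\label{index}
\mu(x)-\mu(y)\ge1+\sum_{z\in\Gamma}|\gamma_z|.
\end{equation}

The next statement is the top level of the compactness theorem of \cite{BEHWZ}, in the form used for Floer cylinders in \cite{BO,CO,Laz,Z2}. Since $H$ has degenerate orbits of action zero, we recall the argument to show that they do not interfere.

\begin{proposition}\label{compact}
Let $W$ be topologically simple and let $x,y\in\cP$. Suppose that, for infinitely many $\nu$, some Floer cylinder $u_\nu$ of $(H,J_\nu)$ from $x$ to $y$ meets $V_\nu$. Then there are orbits $x=x_0,\ldots,x_\ell=y$ in $\cP$ and $s$-dependent punctured cylinders $v_i$ from $x_{i-1}$ to $x_i$, with at least one puncture in total. Their Reeb orbits have period at most $E=\cA(x)-\cA(y)$.
\end{proposition}

\begin{proof}
Put $\kappa_\nu=\min\{1,\max\{\rho,1/\nu\}\}$, and measure derivatives in the metric $\kappa_\nu^{-1}\D\lambda(\cdot,J_\nu\cdot)$. This metric is fixed on $\{\rho\ge1\}$, cylindrical on the neck $\{1/\nu\le\rho\le1\}$, and isometric to a fixed metric on $V_\nu$. Consider the $1$-form
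\[
\theta_\nu=u_\nu^*(\lambda/\kappa_\nu)-H(t,u_\nu)\,\D t .
\]
Over the three regions, $\D\theta_\nu$ equals $|\partial_su_\nu|^2\D s\wedge\D t$, $u_\nu^*\D\alpha$ and $\nu\,u_\nu^*\D\lambda$ respectively. So it is a non-negative measure, of total mass $E$ by Stokes' theorem. Likewise, the integral of $u_\nu^*\alpha$ over a regular level set of $\rho\circ u_\nu$ in the neck is at most $E$. This bounds the Hofer energy.

\emph{Limits.} Replace the $u_\nu$ by arbitrary $s$-translates. Where the derivatives blow up, rescaling removes the Hamiltonian term and produces a non-constant holomorphic plane of finite energy \cite{Hof}. By exactness its puncture is positive, so it cannot lie in the part $\{r\le3\}$ of the top level $SY$. It therefore lies in the cylindrical manifold $\R\times Y$ or in $\wW$, and is asymptotic to a Reeb orbit of $\alpha$. It absorbs mass at least $T_0$, the least period of $\alpha$. Thus a subsequence has locally bounded derivatives off a finite set $\Gamma$ of blow-up points.

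Suppose $\kappa_\nu\circ u_\nu\to0$ at a point outside $\Gamma$. Then the same holds on every circle $\{s\}\times S^1$ missing $\Gamma$. On $V_1$ we have $H=0$ and $|\lambda|\le C\kappa_\nu$, so the action of $u_\nu(s,\cdot)$ tends to $0$. This is impossible, since that action is at least $\cA(y)>0$. Hence a subsequence converges in $C^\infty_{loc}$ off $\Gamma$ to a solution $v$ in $SY$, whose loops have action at least $\cA(y)$.

\emph{Punctures.} Let $z\in\Gamma$. By Stokes' theorem, the integral of $\theta=\lim\theta_\nu$ over a small circle around $z$ lies in $[T_0,E]$. In cylindrical coordinates at $z$, the derivative of $v$ is bounded, because $\D\theta$ has too little mass near $z$ for another plane. If a sequence of shrinking circles were mapped into a compact subset of $SY$, rescaling would give a holomorphic cylinder of zero area. This cylinder would be constant, contradicting $\oint\theta\ge T_0$. So $\rho\circ v\to0$ at $z$. Then $v$ is holomorphic near $z$, and is asymptotic to a Reeb orbit $\gamma_z$ of period at most $E$ \cite{HWZ}, \cite[\S 5]{BEHWZ}. The restriction of $u_\nu$ to a small disc around $z$ contracts $\gamma_z$ in $\wW$. Hence $\gamma_z$ is contractible in $Y$.

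\emph{Breaking.} A limit that is independent of $s$ has no punctures and is a contractible orbit of positive action, so it belongs to $\cP$. Thus only non-degenerate orbits occur, and Floer's breaking argument \cite{Sal} applies. It gives a chain of $s$-dependent limits $v_1,\ldots,v_\ell$ joining $x$ to $y$. Away from the pieces on which it approximates the $v_i$, the map $u_\nu$ stays close to the orbits $x_i$. If no $v_i$ had a puncture, the $u_\nu$ would stay in a compact subset of $SY$, and would miss $V_\nu$ for large $\nu$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}
Given a slope $a$, choose a Hamiltonian $H$ on $SY$ as follows.
\begin{itemize}
\item On $\{r\le2\}$, $H$ vanishes outside a closed Darboux ball $B\subset\{1<r<2\}$. In the interior of $B$ it is a negative, $C^2$-small radial function. Its only critical point there is a non-degenerate minimum $p$ at the center.
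\item On $\{r\ge2\}$, start from a function $h(r)$ that vanishes to infinite order at $2$, with $h''>0$ on $(2,3)$ and $h'=a$ on $[3,\infty)$. Perturb it slightly near its non-constant orbits to make them non-degenerate.
\end{itemize}
The orbits of $H$ are of three kinds. The points where $H$ vanishes in $\{r\le2\}$ have action $0$. The point $p$ has degree $n$ and small positive action $-H(p)$. The non-constant orbits have action close to $rh'(r)-h(r)$, and so between $\cA(p)$ and $3a$. Thus $H$ is as in \S\ref{neck}, and $p\in\cP$.

Let $C_*$ be the free graded abelian group on $\cP$. It does not depend on the filling. Let $W$ be a topologically simple filling, and let $I$ be an almost complex structure on $\wW$ for which the Floer cylinders with both ends in $\cP$ are regular. Counting those of index one defines $\partial_{W,I}:C_*\to C_{*-1}$.

\begin{proposition}\label{well}
We have $1_a=0$ in $HF_n(W,a)$ if and only if $p\in\partial_{W,I}(C_{n+1})$.
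\end{proposition}

\begin{proof}
Choose a Morse function $f$ on $\{r\le2\}\subset\wW$ that is radial and increasing on $B$, is an increasing function of $r$ near the boundary, and has $p$ as its only local minimum. This is possible because the complement of $B$ is connected. Extend $f$ as a non-decreasing function of $r$ that becomes constant before the first non-constant orbit of $H$.

For small $\eta>0$, the contractible orbits of $H+\eta f$ are the elements of $\cP$ and the critical points of $f$ in $\{r\le2\}$ other than $p$. The latter have degree less than $n$. So in degrees $n+1$ and $n$, the Floer complex of $H+\eta f$ consists of $C_{n+1}$ and $C_n$. By Proposition \ref{facts}(2), $1_a=\pm[p]$.

It remains to identify the differential. As $\eta\to0$, cylinders between elements of $\cP$ can break only at orbits of positive action, that is, at elements of $\cP$. By regularity, those of index one do not break. The implicit function theorem then shows that the differential $C_{n+1}\to C_n$ equals $\partial_{W,I}$, for small $\eta$ and any regular almost complex structure close to $I$.
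\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\beta=\alpha_1$. Since $SH_*(W)=0$, there is a slope $a$ with $1_a=0$ in $HF_n(W,a)$. Let $H$ be the Hamiltonian above. Now choose $k$ with $D_k>3a$, and apply \S\ref{neck} with $\alpha=\alpha_k\le\beta$. Use the same $J$ on $SY$ for both fillings, chosen so that Proposition \ref{generic} holds for both. We obtain $J_\nu$ on $\wW$ and $J'_\nu$ on $\wW'$.

We claim that for large $\nu$, in either completion, every Floer cylinder of index one with ends in $\cP$ lies in $\{\rho>1/\nu\}$. Suppose not. Since $\cP$ is finite, Proposition \ref{compact} applies to some $x,y\in\cP$ with $\mu(x)-\mu(y)=1$. It gives a chain of $\ell\ge1$ punctured cylinders with at least one puncture. The Reeb orbits at the punctures are contractible and have period less than $3a<D_k$, so each has degree at least $1$. Summing \eqref{index} along the chain gives
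\[
1=\mu(x)-\mu(y)\ge\ell+\sum_z|\gamma_z|\ge2,
\]
a contradiction.

By \eqref{agree}, the two Floer equations coincide on $\{\rho>1/\nu\}$. So for large $\nu$, the maps $\partial_{W,J_\nu}$ and $\partial_{W',J'_\nu}$ count the same cylinders. They also count them with the same signs. Indeed, we may orient the determinant line of each orbit in $\cP$ using a capping disc in $SY$, and the sign of a cylinder is then determined by the linearized operator along it \cite{FH,Abo}. Hence
\[
\partial_{W,J_\nu}=\partial_{W',J'_\nu}.
\]
By Proposition \ref{well} for $W$, the orbit $p$ lies in the image of this map. By Proposition \ref{well} for $W'$, we get $1_a=0$ in $HF_n(W',a)$. Therefore $SH_*(W';\Z)=0$.
\end{proof}

\section{Applications to fillings}
The proof does not change the slope, so it gives a quantitative statement as well. For a regular contact form $\beta$ and a filling $W$, let $c(W,\beta)$ be the infimum of the slopes $a$, measured with respect to $\beta$, for which $1_a=0$. We set $c(W,\beta)=\infty$ if there is no such slope.

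\begin{corollary}
Let $(Y,\xi)$ be asymptotically dynamically convex, and let $\beta$ be a regular contact form. Then $c(W,\beta)$ is the same for all topologically simple Liouville fillings $W$.
\end{corollary}

\begin{proof}
Multiply all the $\alpha_k$ and $D_k$ by one small constant, so that $\alpha_1\le\beta$. The proof of Theorem \ref{main} then applies to $\beta$ and to any slope $a$. It shows that if $1_a$ vanishes for one filling, then it vanishes for any other.
\end{proof}

Finally, suppose that $\dim Y\ge5$, that $c_1(\xi)=0$, and that $Y$ has a flexible Weinstein filling. Then $Y$ is asymptotically dynamically convex \cite[Corollary 4.1]{Laz}. The flexible filling is topologically simple and has vanishing symplectic homology \cite{BEE}. So Theorem \ref{main} applies, and we recover the obstruction of \cite{Z1}.

\begin{corollary}[\cite{Z1}]
A contact manifold of dimension at least $5$ that has a topologically simple Liouville filling with non-zero symplectic homology has no flexible Weinstein filling.
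\end{corollary}

\end{document}
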